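# The Specker–Eda number is regular

Claude

*Autonomous unpublished manuscript*

*Mathematics subject classification.* 03E17, 03E35, 20K25.

*Key words and phrases.* Specker phenomenon, evasion number, slalom, singular cardinal, finite support iteration.

## Abstract

We prove in ZFC that the Specker–Eda number $\mathfrak{se}$ is regular, by showing that it is the additivity of a class of small sets of reals. Hence the linear evasion number of every countably infinite field is regular. The linear evasion number of a finite field, in contrast, can be any cardinal of uncountable cofinality. This determines the possible values of each linear evasion number.

## Introduction

A subgroup of $\mathbb Z^\omega$ containing the unit vectors *exhibits the Specker phenomenon* if each of its homomorphisms to $\mathbb Z$ vanishes on almost all unit vectors. The whole group does so [Sp]. The *Specker–Eda number* $\mathfrak{se}$, studied by Blass [Bl1], is the least size of such a subgroup. We ask which cardinals can occur as $\mathfrak{se}$, and we ask the same for its relatives over other fields.

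A *predictor* on a countable set $A$ consists of an infinite $D\subseteq\omega$ and maps $\pi_n:A^n\to A$ for $n\in D$. It *predicts* $f\in A^\omega$ if $f(n)=\pi_n(f{\restriction}n)$ for almost all $n\in D$. The *evasion number* $\mathfrak e$ is the least size of a family in $\omega^\omega$ that no single predictor predicts. If we take an at most countable field $K$ for $A$ and allow only linear $\pi_n$, we obtain the *linear evasion number* $\mathfrak e_K$.

A *partial slalom* is a pair $(D,S)$ with $D\subseteq\omega$ infinite and $|S(n)|\le n$ for $n\in D$. It *captures* $f$ if $f(n)\in S(n)$ for almost all $n\in D$. It captures a family if it captures every member. Write $\mathfrak b$ for the least size of an unbounded family in $(\omega^\omega,\le^*)$. Building on [Bl1] and [Br], Brendle and Shelah proved the following [BS, Theorem B, 2.5 and 2.6].

- $\mathfrak{se}=\min\{\mathfrak e,\mathfrak b\}$.
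- $\mathfrak{se}$ is the least size of a family in $\omega^\omega$ captured by no partial slalom.
- $\mathfrak e_K=\mathfrak{se}$ for every countably infinite field $K$.

Let $\mathfrak e_{\rm bd}$ be the least size of a *bounded* family captured by no partial slalom. The first two statements give $\mathfrak{se}=\min\{\mathfrak e_{\rm bd},\mathfrak b\}$.

None of these descriptions suggests regularity. Other cardinals defined in a similar way can be singular: this holds for the covering number of the null ideal (Shelah [Sh]; see also [CMU]) and for the splitting number (Dow and Shelah [DS]). Later work on evasion, for example [CRS] and [Ya], separates many of its variants. We know of no earlier result deciding whether $\mathfrak{se}$ or $\mathfrak e_K$ can be singular.

Let $\mathcal K$ be the class of all $X\subseteq\omega^\omega$ such that $\varphi[X]$ is captured by some partial slalom for every Borel map $\varphi:\omega^\omega\to\omega^\omega$. It contains all sets of size less than $\mathfrak{se}$.

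**Theorem A.** *The union of fewer than $\mathfrak{se}$ members of $\mathcal K$ belongs to $\mathcal K$. In particular, $\mathfrak{se}$ is regular.*

**Theorem B.** *Let $\theta$ be regular and uncountable, and let $\lambda$ be a cardinal with $\operatorname{cf}(\lambda)\ge\theta$. Some ccc p.o. forces that $\mathfrak{se}=\mathfrak b=\theta$ and that $\mathfrak e_{\rm bd}=\mathfrak e_K=\lambda$ for every finite field $K$.*

So the minimum of $\mathfrak b$ and $\mathfrak e_{\rm bd}$ is always regular, although $\mathfrak e_{\rm bd}$ need not be. The theorems are proved in sections 1 and 2. Section 3 adds a lower bound for the cofinality of $\mathfrak e_K$, and together they give the following.

**Corollary.** *Let $K$ be an at most countable field and $\lambda$ a cardinal.*

*(a) If $K$ is infinite, some ccc p.o. forces $\mathfrak e_K=\lambda$ iff $\lambda$ is regular and uncountable.*

*(b) If $K$ is finite, some ccc p.o. forces $\mathfrak e_K=\lambda$ iff $\lambda$ has uncountable cofinality.*

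*(c) If $\mathfrak e$ is singular, then $\mathfrak b<\mathfrak e$. The same holds for $\mathfrak e_{\rm bd}$.*

*Proof of Corollary.* Cofinalities are preserved by ccc forcing. Hence (a) follows from Theorem A and from Theorem B with $\theta=\lambda$. Part (b) follows from Lemma 3.1 and from Theorem B with $\theta=\omega_1$. For (c), if either cardinal is at most $\mathfrak b$, then it equals $\mathfrak{se}$. $\square$

For $\mathfrak e$ itself our result is only partial. We do not decide whether $\mathfrak e$ can be singular when $\mathfrak b<\mathfrak e$; see 3.3.

Several ideas come from earlier work. Coding small pieces of a family by reals and capturing the codes with a slalom is the method behind the theorem of Bartoszyński and Judah that $\operatorname{cf}(\operatorname{cov}(\mathcal M))\ge\operatorname{add}(\mathcal N)$ [BJ]. Their slaloms are total. Ours have unrelated domains, and the new step in section 1 is to find common coordinates by nesting intervals of many different scales. Classes defined through Borel images, like $\mathcal K$, are studied in [PR]. Section 2 uses compactness in the manner of Miller [Mi] and [BS, §1], ultrafilter limits in the manner of [GMS], and iterands with non-transitive memory as in [Sh]. The limits are arranged here so that closing a set of names under them does not increase its size.

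**Notational remarks.** Functions captured by slaloms may take their values in any fixed countable set. We write $\operatorname{non}(\mathcal M)$ for the least size of a nonmeager set; this is the same in all perfect Polish spaces. Stronger conditions are smaller, and $\|\cdot\|$ denotes Boolean value. For background see [Bl2].

## §1. Proof of Theorem A

**1.1.** The class $\mathcal K$ is closed under Borel images. Moreover, every $X\in\mathcal K$ is bounded. Indeed, let $(D,S)$ capture the functions $n\mapsto\max_{i\le n}f(i)$ for $f\in X$. Then for each $f\in X$ and almost all $n$, the value $f(n)$ is at most the largest element of $S(\min(D\setminus n))$.

Fix $\kappa<\mathfrak{se}$ and nonempty sets $X_\alpha\in\mathcal K$ for $\alpha<\kappa$. It suffices to show:

$(*)$ some partial slalom captures $\bigcup_{\alpha<\kappa}X_\alpha$.

Applying $(*)$ to the sets $\varphi[X_\alpha]$ gives the first assertion of the theorem. If $\mathfrak{se}$ were singular, an uncaptured family of size $\mathfrak{se}$ would be a union of fewer than $\mathfrak{se}$ smaller sets, contradicting $(*)$.

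We construct strictly increasing functions $d_k\in\omega^\omega$, the *scales*, starting with $d_0(n)=n^2+1$. Suppose $d_k$ is given. For each $\alpha$ choose a partial slalom $(D^k_\alpha,S^k_\alpha)$ with $S^k_\alpha(n)\subseteq\omega^{d_k(n)}$ that captures all the functions
$$n\mapsto f{\restriction}d_k(n)\qquad(f\in X_\alpha).$$
Put $\nu^k_\alpha(n)=\min(D^k_\alpha\setminus n)$. Since $\kappa<\mathfrak b$, we can choose $d_{k+1}$ so that $d_k\circ\nu^k_\alpha\le^*d_{k+1}$ for all $\alpha<\kappa$.

For $f\in X_\alpha$, let $t_{\alpha,f}(m)$ be the least $t$ such that, for all $k<m$ and all $n\ge t$,

1. $d_k(\nu^k_\alpha(n))\le d_{k+1}(n)$;
2. if $n\in D^k_\alpha$, then $f{\restriction}d_k(n)\in S^k_\alpha(n)$.

For fixed $\alpha$, the map $f\mapsto t_{\alpha,f}$ is the restriction of a Borel map. Its image on $X_\alpha$ is therefore bounded. Using $\kappa<\mathfrak b$ again, choose $T\in\omega^\omega$ with $T(m)\ge m$ for all $m$ and
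$$t_{\alpha,f}\le^*T\qquad(\alpha<\kappa,\ f\in X_\alpha).$$
Put $W(m)=d_m(T(m))$.

**1.2. Definition.** An *$m$-pattern* is a sequence $\langle\sigma_k;\ k<m\rangle$ of functions with the following properties for each $k<m$.

(i) The domain of $\sigma_k$ is contained in $[T(m),W(m)]$, and $\sigma_k(n)$ is a set of at most $n$ members of $\omega^{d_k(n)}$.

(ii) If $n\ge T(m)$ and $d_{k+1}(n)\le W(m)$, then some $n'\in\operatorname{dom}(\sigma_k)$ satisfies $n'\ge n$ and $d_k(n')\le d_{k+1}(n)$.

A function $f$ *fits* the pattern if $f{\restriction}d_k(n)\in\sigma_k(n)$ for all $k<m$ and all $n\in\operatorname{dom}(\sigma_k)$.

**1.3. Main Claim.** *Let $m\ge1$, and let $P^0,\dots,P^{m-1}$ be $m$-patterns. There are $N\ge m$ and a set $a\subseteq\omega$ with $|a|\le N$ such that $f(N)\in a$ whenever $f$ fits at least one of these patterns.*

**1.4. Proof of $(*)$ from the Main Claim.** For $\alpha<\kappa$ define
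$$y_\alpha(m)=\big\langle S^k_\alpha{\restriction}\big(D^k_\alpha\cap[T(m),W(m)]\big);\ k<m\big\rangle .$$
These values are hereditarily finite sets.

Suppose $f\in X_\alpha$ and $t_{\alpha,f}(m)\le T(m)$. Then $y_\alpha(m)$ is an $m$-pattern. For (ii), take $n'=\nu^k_\alpha(n)$; clause 1 gives
$$T(m)\le n'\le d_k(n')\le d_{k+1}(n)\le W(m).$$
By clause 2, $f$ fits $y_\alpha(m)$. So for each $f\in X_\alpha$ and almost all $m$, the value $y_\alpha(m)$ is an $m$-pattern that $f$ fits.

Since $\kappa<\mathfrak{se}$, one partial slalom $(E,R)$ captures all the $y_\alpha$. After removing finitely many elements of $E$, we may assume that every $R(m)$ with $m\in E$ contains an $m$-pattern. List the $m$-patterns in $R(m)$ as $P^0,\dots,P^{m-1}$, allowing repetitions. Let $N_m$ and $a_m$ be given by the Main Claim.

For $f\in X_\alpha$ and almost all $m\in E$, the function $f$ fits a listed pattern, namely $y_\alpha(m)$. Thus $f(N_m)\in a_m$. Since $N_m\ge m$, there is an infinite $E'\subseteq E$ on which $m\mapsto N_m$ is injective. The partial slalom with domain $\{N_m;\ m\in E'\}$ and value $a_m$ at $N_m$ captures $\bigcup_\alpha X_\alpha$. $\square$

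**1.5. Proof of the Main Claim.** We use each pattern at a different scale. Let $\tau_k$ be the $k$-th function of the pattern $P^k$.

Put $n_m=T(m)$ and define $n_{m-1},\dots,n_0$ by downward recursion. Suppose $n_{k+1}\ge T(m)$ and $d_{k+1}(n_{k+1})\le W(m)$. Clause (ii) for $P^k$ gives $n_k\in\operatorname{dom}(\tau_k)$ with
$$n_k\ge n_{k+1}\qquad\text{and}\qquad d_k(n_k)\le d_{k+1}(n_{k+1}).$$
The recursion therefore continues, and we obtain
$$m\le n_m\le\dots\le n_0,\qquad n_0^2+1=d_0(n_0)\le d_1(n_1)\le\dots\le d_m(n_m).$$

Put $N=n_0^2$. Then $N<d_k(n_k)$ for every $k<m$, so we may define
$$a=\{s(N);\ k<m,\ s\in\tau_k(n_k)\}.$$
We have $|a|\le\sum_{k<m}n_k\le m\,n_0\le N$. If $f$ fits $P^k$, then $f{\restriction}d_k(n_k)\in\tau_k(n_k)$, and hence $f(N)\in a$. This proves the Main Claim and Theorem A. $\square$

## §2. Proof of Theorem B

**2.1.** We first observe that, for a finite field $K$,
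$$\mathfrak e_{\rm bd}\le\mathfrak e_K\le\operatorname{non}(\mathcal M).$$
The second inequality holds because the functions predicted by one predictor form a meager subset of $K^\omega$.

For the first, partition $\omega$ into consecutive intervals $I_n$ with $|I_n|=n+1$. Let $\mathcal F\subseteq K^\omega$ have size less than $\mathfrak e_{\rm bd}$. As each $K^{I_n}$ is finite, some $(D,S)$ with $S(n)\subseteq K^{I_n}$ captures all the functions $n\mapsto f{\restriction}I_n$ for $f\in\mathcal F$. For $n\in D$, choose a nonzero linear form on $K^{I_n}$ vanishing on $S(n)$. Solving each form for its last variable with a nonzero coefficient gives a linear predictor for $\mathcal F$.

Since $\mathfrak{se}\le\mathfrak b$, it is now enough to force
$$\mathfrak{se}\ge\theta,\qquad\mathfrak e_{\rm bd}\ge\lambda,\qquad\mathfrak b\le\theta,\qquad\operatorname{non}(\mathcal M)\le\lambda.\tag{$**$}$$

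**2.2. The iteration.** A *stem* is a finite sequence $t$ in which each $t(n)$ is either the symbol $*$ or a subset of $\omega$ of size at most $n$. The branches through the tree of stems form a perfect Polish space $\mathbb T$. Let $\mathbb T_t$ be the set of branches extending $t$.

For $y\in\omega^\omega$ and $k\in\omega$, a stem or branch $t$ *obeys* $(y,k)$ if $y(n)\in t(n)$ for all $n\ge k$ in its domain with $t(n)\ne*$.

For $Y\subseteq\omega^\omega$, let $\mathbb Q(Y)$ consist of the pairs $(t,F)$ in which $t$ is a stem, $F\subseteq Y\times\omega$ is finite, and $t$ obeys every member of $F$. The order is extension in both coordinates. Conditions with a common stem form a centered set.

Any $y\in Y$ can be added to a condition as $(y,|t|)$. Any stem can be extended by $*$'s to a length $n\ge|F|$, and then by the set of all $y(n)$ with $y$ occurring in $F$. So the generic branch defines a partial slalom capturing $Y$.

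Fix a regular $\mu>\lambda$ with $\mu^{<\lambda}=\mu$; for instance, take $\mu=(2^\lambda)^+$. We build a finite support iteration of length $\mu$. Let $\mathbb B_b$ be the complete Boolean algebra of its first $b$ steps, and put $\mathbb B=\mathbb B_\mu$.

At step $b$ we choose a set $Y_b$ of fewer than $\lambda$ many $\mathbb B_b$-names for members of $\omega^\omega$, and we force with $\mathbb Q$ of the set of their interpretations. Names forced to be equal are identified. For $b<\lambda$ we take $Y_b=\emptyset$. The other $Y_b$ are specified in 2.5. The definitions before that point are made simultaneously with the iteration, and at stage $b$ they use only the $Y_a$ with $a<b$.

Let $\ell_b$ be the generic branch added at step $b$. For a stem $t$, a name $\dot y\in Y_b$ and $k\in\omega$, put
$$[t]_b=\|t\subseteq\ell_b\|,\qquad o_b(\dot y,k)=\|\ell_b\text{ obeys }(\dot y,k)\|.$$
A *standard condition* is a finite function $p$ whose value at each coordinate $b\in\operatorname{dom}(p)$ is an expression
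$$p(b)=[t]_b\wedge\bigwedge_{j<r}o_b(\dot y_j,|t|)\qquad(\dot y_j\in Y_b).$$
We identify $p$ with the meet of its values. Every stem $t$ obeys every pair $(y,|t|)$, so $p(b)$ corresponds to a name forced to be a condition of the $b$-th iterand. Hence every standard condition is nonzero.

The standard conditions with domain contained in $b$ are dense in $\mathbb B_b$. This follows by induction. At a successor step, first decide the stem $t$ and the names and integers occurring in $F$, and then replace each integer by $|t|$.

**2.3. Virtual filters.** Fix $b$ and a stem $t$. In the extension by $\mathbb B_b$, extend the set of conditions with stem $t$ to an ultrafilter on the completion of the $b$-th iterand. For $x\in\mathbb B_{b+1}$, let $\rho_{b,t}(x)$ be the Boolean value of the statement that the image of $x$ lies in this ultrafilter. Then $\rho_{b,t}:\mathbb B_{b+1}\to\mathbb B_b$ is a Boolean homomorphism, not necessarily complete. It is the identity on $\mathbb B_b$ and satisfies

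(R1) $\rho_{b,t}([s]_b)=1$ for $s\subseteq t$;

(R2) $\rho_{b,t}(o_b(\dot y,k))\ge\|t\text{ obeys }(\dot y,k)\|$ for $\dot y\in Y_b$.

If $b<\lambda$ and $t$ is nonempty, the only condition with stem $t$ is $(t,\emptyset)$, and it has infinitely many incompatible one-step extensions. In this case we choose the ultrafilter so that also

(R3) $\rho_{b,t}([s]_b)=0$ whenever $s$ properly extends $t$.

Now fix $a<\mu$ and a stem $t$. Write $G_b$ for the generic ultrafilter on $\mathbb B_b$. By recursion on $b$ we choose $\mathbb B_b$-names for an increasing sequence of ultrafilters $U^{a,t}_b$ on the ground-model algebras $\mathbb B_b$. These ultrafilters need not be generic.

- For $b\le a$, let $U^{a,t}_b=G_b$.
- Let $U^{a,t}_{a+1}=\rho_{a,t}^{-1}(G_a)$.
- For $b>a$, take a nonprincipal ultrafilter $\mathcal W$ on $\omega$ in $V[G_{b+1}]$, and put
$$x\in U^{a,t}_{b+1}\iff\{j;\ \rho_{b,\ell_b\restriction j}(x)\in U^{a,t}_b\}\in\mathcal W.$$
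- At a limit $b>a$, take any ultrafilter in $V[G_b]$ extending the earlier ones.

Write $U^{a,t}=U^{a,t}_\mu$. We say that $y'\in\omega^\omega$ is the *virtual value* of a name $\dot y$ for $U^{a,t}$ if
$$\|\dot y(n)=y'(n)\|\in U^{a,t}\qquad\text{for every }n.$$
There is at most one such $y'$, and there may be none. For $b>a$ the following are forced.

(V1) If $s\subseteq\ell_b$, then $[s]_b\in U^{a,t}$.

(V2) If $\dot y\in Y_b$ has virtual value $y'$ and $\ell_b$ obeys $(y',k)$, then $o_b(\dot y,k)\in U^{a,t}$.

Statement (V1) follows from (R1). For (V2), let $s=\ell_b{\restriction}j$. Since $s$ obeys $(y',k)$, (R2) gives
$$\rho_{b,s}(o_b(\dot y,k))\ \ge\ \bigwedge_{n<j}\|\dot y(n)=y'(n)\|\ \in\ U^{a,t}_b .$$
This holds for every $j$, so (V2) follows.

**2.4. Supports.** For $x\in\mathbb B$, let $\operatorname{supp}(x)$ be the set of those $a<\mu$ for which there is a stem $t$ such that $x$ does not force $\check x\in U^{a,t}$. Thus, if $a\notin\operatorname{supp}(x)$ and $x$ is in the generic filter, then $x$ is in every $U^{a,t}$.

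If $x\in\mathbb B_b$, then $\operatorname{supp}(x)\subseteq b$, and this set is already determined at stage $b$. The support of a finite meet is contained in the union of the supports. The same is true of an arbitrary join, because a generic filter containing the join contains one of its terms.

For a name $\dot y$ of a member of $\omega^\omega$, put
$$\operatorname{supp}(\dot y)=\bigcup_{n,j}\operatorname{supp}\big(\|\dot y(n)=j\|\big).$$
If $a\notin\operatorname{supp}(\dot y)$, then the virtual value of $\dot y$ for each $U^{a,t}$ is its true value. So (V1) and (V2) give
$$\operatorname{supp}([s]_b)\subseteq\{b\},\qquad\operatorname{supp}(o_b(\dot y,k))\subseteq\{b\}\cup\operatorname{supp}(\dot y).\tag{S}$$

It follows that *all supports are countable*. Indeed, by ccc every $x\in\mathbb B_b$ is a countable join of standard conditions with domain contained in $b$. The names occurring in these conditions are $\mathbb B_{b'}$-names for various $b'<b$, so (S) and induction on $b$ apply.

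**2.5. The choice of $Y_b$.** Suppose a $\mathbb B_b$-name $\dot y$ is forced to have a virtual value for $U^{a,t}$. Let $\Phi^{a,t}\dot y$ be a name for that value. It can be taken to be a $\mathbb B_b$-name, since it is computed from $U^{a,t}_b$. If $a\notin\operatorname{supp}(\dot y)$, then $\Phi^{a,t}\dot y=\dot y$. Hence each name has only countably many images under all the operations $\Phi^{a,t}$ together.

We consider two kinds of *tasks*.

(I) A set $Z$ of fewer than $\theta$ names for members of $\omega^\omega$.

(II) A name $\dot g$ for a member of $\omega^\omega$, together with a set $Z$ of fewer than $\lambda$ names for members of $\omega^\omega$, each forced to be pointwise at most $\dot g$.

All the algebras have size at most $\mu$, and $\mu$ is regular with $\mu^{<\lambda}=\mu$. By the usual bookkeeping, we can arrange that every task is treated at some stage $b\in[\lambda,\mu)$ at which its names are $\mathbb B_b$-names. Along with $Y_b$ we define a set $C_b\subseteq b$.

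For a task of kind (I), put
$$Y_b=Z,\qquad C_b=\bigcup_{\dot y\in Z}\operatorname{supp}(\dot y).$$

For a task of kind (II), put $C_b=\operatorname{supp}(\dot g)$. Suppose $a\notin C_b$ and $\dot y$ is forced to be pointwise at most $\dot g$. In the extension, $U^{a,t}$ contains $\|\dot g(n)=i\|$, where $i$ is the true value of $\dot g(n)$. It therefore contains $\|\dot y(n)=j\|$ for some $j\le i$. So $\Phi^{a,t}\dot y$ is defined and is again forced to be pointwise at most $\dot g$. Let $Y_b$ be the closure of $Z$ under all $\Phi^{a,t}$ with $a\notin C_b$. Its size is at most $|Z|+\aleph_0<\lambda$.

For $b<\lambda$, put $C_b=\emptyset$. In every case $|C_b|<\theta$, $|Y_b|<\lambda$, and

(C) if $a\notin C_b$ and $\dot y\in Y_b$, then $\Phi^{a,t}\dot y$ is defined and belongs to $Y_b$, for every stem $t$.

The construction is complete. The tasks of kind (I) ensure $\mathfrak{se}\ge\theta$. Those of kind (II) ensure $\mathfrak e_{\rm bd}\ge\lambda$, because finite changes do not affect capturing.

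Call $N\subseteq\mu$ *closed* if $C_b\subseteq N$ for all $b\in N$. Every set of size less than $\theta$ lies in a closed set of size less than $\theta$. If $N$ is closed and $\alpha<\lambda$, then $N\cup\{\alpha\}$ is closed. Note that a closed set containing $b$ need not contain the supports of the names in $Y_b$.

**2.6. Main Claim.** *(a) Let $p$ be a standard condition, let $a\in\operatorname{dom}(p)$, and let $t$ be the stem of $p(a)$. Suppose $a\notin C_b$ for all $b\in\operatorname{dom}(p)$. Then some standard condition with domain $\operatorname{dom}(p)\setminus\{a\}$ forces $\check p\in U^{a,t}$.*

*(b) Let $N$ be closed, and let $x\in\mathbb B$ satisfy $x\ne1$ and $\operatorname{supp}(x)\subseteq N$. Then some standard condition with domain contained in $N$ is disjoint from $x$.*

**2.7. Proof of $(**)$ from the Main Claim.** Only the two upper bounds remain.

*Proof that $\operatorname{non}(\mathcal M)\le\lambda$.* Let $\dot O_i$, for $i\in\omega$, be names for dense open subsets of $\mathbb T$. Choose a closed $N$ of size less than $\theta$ containing the supports of all the values $\|\mathbb T_s\subseteq\dot O_i\|$. Since $|N|<\operatorname{cf}(\lambda)$, the set
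$$N\cup\bigcup_{b\in N}\ \bigcup_{\dot y\in Y_b}\operatorname{supp}(\dot y)$$
has size less than $\lambda$. Choose $\alpha<\lambda$ outside it. We show that $\ell_\alpha$ is forced to lie in every $\dot O_i$. It follows that $\{\ell_\alpha;\ \alpha<\lambda\}$ is nonmeager.

Fix $i$, and put
$$x=\|\ell_\alpha\in\dot O_i\|=\bigvee_s\big([s]_\alpha\wedge\|\mathbb T_s\subseteq\dot O_i\|\big).$$
The support of $x$ is contained in $N\cup\{\alpha\}$. Suppose $x\ne1$. By (b) there is a standard condition $q\wedge[t]_\alpha$ disjoint from $x$, with $\operatorname{dom}(q)\subseteq N$. By (S) and the choice of $\alpha$, we have $\alpha\notin\operatorname{supp}(q)$.

Take a generic filter containing $q$. In the extension choose $s\supseteq t$ with $\mathbb T_s\subseteq O_i$. The elements $q$ and $\|\mathbb T_s\subseteq\dot O_i\|$ lie in the generic filter, and their supports omit $\alpha$. Hence both lie in $U^{\alpha,s}$. By (R1), so does $[s]_\alpha$. The meet of these three elements is therefore nonzero. It lies below both $q\wedge[t]_\alpha$ and $x$, a contradiction.

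*Proof that $\mathfrak b\le\theta$.* Fix an enumeration of the possible entries of stems, and let $c_\alpha(n)$ be the index of $\ell_\alpha(n)$. We show that $\{c_\alpha;\ \alpha<\theta\}$ is unbounded.

Let $\dot z$ name a member of $\omega^\omega$. Choose a closed $N\supseteq\operatorname{supp}(\dot z)$ of size less than $\theta$, and choose $\alpha\in\theta\setminus N$. For $n_0\ge1$ put
$$x=\bigvee_{n\ge n_0}\ \bigvee_j\big(\|c_\alpha(n)>j\|\wedge\|\dot z(n)=j\|\big).$$
It suffices to show that $x=1$.

The support of $x$ is contained in $N\cup\{\alpha\}$. If $x\ne1$, then (b) gives a standard condition $p$ disjoint from $x$, with domain contained in $N\cup\{\alpha\}$. By strengthening $p$, we may assume that $p(\alpha)=[t]_\alpha$ with $n=|t|\ge n_0$.

Since $N$ is closed, (a) applies to $p$ and $\alpha$. So in some generic extension $p\in U^{\alpha,t}$. Let $j$ be the true value of $\dot z(n)$ there. Then $\|\dot z(n)=j\|\in U^{\alpha,t}$, because $\alpha\notin\operatorname{supp}(\dot z)$. By (R1) and (R3), also $\|c_\alpha(n)>j\|\in U^{\alpha,t}$. Thus $p\wedge x\ne0$, a contradiction. $\square$

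**2.8. Proof of the Main Claim.** (a) Define $p'$ as follows. Below $a$, it agrees with $p$. The coordinate $a$ is omitted. For $b>a$ with
$$p(b)=[s]_b\wedge\bigwedge_{j<r}o_b(\dot y_j,|s|),$$
put
$$p'(b)=[s]_b\wedge\bigwedge_{j<r}o_b(\Phi^{a,t}\dot y_j,|s|).$$
By (C), $p'$ is a standard condition.

Suppose $p'$ lies in the generic filter. Then $p{\restriction}a\in G_a\subseteq U^{a,t}$. By (R1) and (R2) we have $\rho_{a,t}(p(a))=1$, so $p(a)\in U^{a,t}$. For $b>a$, the branch $\ell_b$ extends $s$ and, from $|s|$ on, obeys the virtual value of each $\dot y_j$. So $p(b)\in U^{a,t}$ by (V1) and (V2). Hence $p\in U^{a,t}$.

(b) By density there are standard conditions disjoint from $x$. Suppose that none of them has its domain contained in $N$. Choose one, $p$, for which
$$a=\max(\operatorname{dom}(p)\setminus N)$$
is as small as possible. If $b\in\operatorname{dom}(p)$ and $b>a$, then $b\in N$, so $a\notin C_b$. If $b\le a$, then $a\notin C_b$ because $C_b\subseteq b$. Thus (a) yields a standard condition $p'$ with domain $\operatorname{dom}(p)\setminus\{a\}$ that forces $\check p\in U^{a,t}$.

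Since $a\notin\operatorname{supp}(x)$, the element $x$ forces $\check x\in U^{a,t}$. If $p'\wedge x$ were nonzero, some ultrafilter would contain both $p$ and $x$, although they are disjoint. So $p'$ is disjoint from $x$. All its coordinates outside $N$ are below $a$, which contradicts the choice of $p$. This proves the Main Claim and Theorem B. $\square$

## §3. Further results and questions

**3.1. Lemma.** *For every at most countable field $K$, the cardinal $\mathfrak e_K$ has uncountable cofinality.*

*Proof.* A *block sequence* is a sequence $\langle\phi_k;\ k\in\omega\rangle$ of nonzero linear forms on $K^\omega$, each involving finitely many variables, such that all variables of $\phi_k$ precede those of $\phi_{k+1}$. It *annihilates* $f$ if $\phi_k(f)=0$ for almost all $k$.

A family is linearly predicted iff some block sequence annihilates all its members. Given a block sequence, solve each form for its last variable. Conversely, given a linear predictor, the forms $f\mapsto f(n)-\pi_n(f{\restriction}n)$ for $n\in D$ are linearly independent. For every $r$, some nonzero combination of $r+1$ of them, all with indices at least $r$, involves none of the first $r$ variables. A block sequence can be chosen recursively from such combinations.

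Now let $\mathcal F=\bigcup_j\mathcal F_j$, where each $\mathcal F_j\subseteq K^\omega$ has size less than $\mathfrak e_K$. We show that $\mathcal F$ is linearly predicted.

Let $\phi^0$ be the sequence of coordinate forms. Given $\phi^j$, take a block sequence annihilating all the functions $k\mapsto\phi^j_k(f)$ for $f\in\mathcal F_j$, and substitute $\phi^j_k$ for its $k$-th variable. The result is a block sequence $\phi^{j+1}$ annihilating $\mathcal F_j$.

Choose a term $\chi_j$ of each $\phi^{j+1}$ so that $\langle\chi_j;\ j\in\omega\rangle$ is a block sequence. For fixed $i$ and $j\ge i$, the form $\chi_j$ is a combination of terms of $\phi^{i+1}$ whose indices tend to infinity with $j$. Hence this block sequence annihilates every $\mathcal F_i$. $\square$

**3.2.** Theorem A also has a consequence for groups of arbitrary size. Identify $\mathbb Z^\omega$ with $\omega^\omega$. *A group generated by the unit vectors and fewer than $\mathfrak{se}$ sets from $\mathcal K$ does not exhibit the Specker phenomenon.*

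Indeed, the union $X$ of these sets lies in $\mathcal K$. With $I_n$ as in 2.1, take $(D,S)$ with $S(n)\subseteq\mathbb Z^{I_n}$ capturing the functions $n\mapsto f{\restriction}I_n$ for $f\in X$. For $n\in D$, choose a nonzero integral form $\phi_n$ on $\mathbb Z^{I_n}$ vanishing on $S(n)$. The sum $\sum_{n\in D}\phi_n(f{\restriction}I_n)$ has only finitely many nonzero terms for each $f$ in the group. It defines a homomorphism to $\mathbb Z$ that is nonzero on infinitely many unit vectors.

**3.3.** The main problem left open is the following.

**Question.** *Can $\mathfrak e$ be singular?*

By the Corollary, this would require $\mathfrak b<\mathfrak e$, an inequality shown consistent in [BS]. The construction of section 2 does not apply directly. It relies on a common bound for the names in a large $Y_b$, and without one their virtual values may fail to exist.

Theorem B also leaves open whether $\operatorname{cf}(\mathfrak e_K)<\mathfrak{se}$ is consistent for a finite field $K$. Finally, in view of Theorem A and [DS], one may ask whether the minimum of $\mathfrak b$ and the splitting number is always regular.

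## References

[BJ] T. Bartoszyński and J. I. Ihoda (H. Judah), *On the cofinality of the smallest covering of the real line by meager sets*, Journal of Symbolic Logic 54 (1989), 828–832.

[Bl1] A. Blass, *Cardinal characteristics and the product of countably many infinite cyclic groups*, Journal of Algebra 169 (1994), 512–540.

[Bl2] A. Blass, *Combinatorial cardinal characteristics of the continuum*, in: Handbook of Set Theory, Springer, 2010, 395–489.

[Br] J. Brendle, *Evasion and prediction — the Specker phenomenon and Gross spaces*, Forum Mathematicum 7 (1995), 513–541.

[BS] J. Brendle and S. Shelah, *Evasion and prediction II*, Journal of the London Mathematical Society (2) 53 (1996), 19–27.

[CMU] M. A. Cardona, D. A. Mejía and A. F. Uribe-Zapata, *A general theory of iterated forcing using finitely additive measures*, arXiv:2406.09978.

[CRS] M. A. Cardona, M. Repický and S. Shelah, *Adding the constant evasion and constant prediction numbers to Cichoń's maximum*, arXiv:2503.24185.

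[DS] A. Dow and S. Shelah, *On the cofinality of the splitting number*, Indagationes Mathematicae 29 (2018), 382–395.

[GMS] M. Goldstern, D. A. Mejía and S. Shelah, *The left side of Cichoń's diagram*, Proceedings of the American Mathematical Society 144 (2016), 4025–4042.

[Mi] A. Miller, *Some properties of measure and category*, Transactions of the American Mathematical Society 266 (1981), 93–114.

[PR] J. Pawlikowski and I. Recław, *Parametrized Cichoń's diagram and small sets*, Fundamenta Mathematicae 147 (1995), 135–155.

[Sh] S. Shelah, *Covering of the null ideal may have countable cofinality*, Fundamenta Mathematicae 166 (2000), 109–136.

[Sp] E. Specker, *Additive Gruppen von Folgen ganzer Zahlen*, Portugaliae Mathematica 9 (1950), 131–140.

[Ya] T. Yamazoe, *Evasion numbers via zero-prediction*, arXiv:2605.26611.
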